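\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Maximal Square Functions On Spheres And Foliations]
{Sharp Bounds For The Schr\"odinger Maximal Square Function On Spheres And On Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B15, 42B25, 35Q41}
\keywords{Maximal square function, Schr\"odinger equation, dimension-free estimates, decoupling.}

\begin{abstract}
Gigante and Soria proved that the maximal function of the quadratic spherical means of a free Schr\"odinger wave is locally in $L^2$ when the datum is in $\dot H^{1/4}(\R^n)$. We show that it is dominated at every radius by a function in $\dot H^{1/4}(\R)$, with a constant independent of $n$. In particular it is globally in $L^4$. We determine all its scale invariant $L^q$ estimates, $q<\infty$, and the order in $n$ of their best constants. We then replace the spheres by the leaves of an arbitrary smooth foliation. A quarter of a derivative still suffices in codimension one, and any smoothness above $k/(2(k+1))$ suffices in codimension $k$.
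\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, let $\widehat f$ be the unitary Fourier transform of $f$, and put
\[
\|f\|_{H^\alpha}=\|(1+|\xi|^2)^{\alpha/2}\widehat f\,\|_2,\qquad
\|f\|_{\dot H^\alpha}=\||\xi|^\alpha\widehat f\,\|_2,\qquad\alpha\ge0.
\]
The solution of $\partial_tu=i\Delta u$ with datum $f\in\mathcal S(\R^n)$ is
\[
u(x,t)=S_tf(x)=(2\pi)^{-n/2}\int_{\R^n}e^{i(x\cdot\xi-t|\xi|^2)}\widehat f(\xi)\de\xi .
\]

Carleson asked for which $\alpha$ one has $S_tf\to f$ almost everywhere as $t\to0$, for all $f\in H^\alpha$. On the line the answer is $\alpha\ge1/4$ \cite{C,DK}, and $S^*f=\sup_t|S_tf|$ maps $\dot H^{1/4}(\R)$ into $L^4(\R)$ \cite{KR}. In $\R^n$, Bourgain \cite{B} showed that $\alpha\ge n/(2(n+1))$ is necessary. The strict inequality is sufficient, by Du, Guth and Li \cite{DGL} and Du and Zhang \cite{DZ}. Convergence at the endpoint is the subject of the recent preprints \cite{O}, which we do not use.

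The exponent $1/4$ reappears if one averages over spheres before taking the supremum. Writing $\sigma$ for surface measure, set
\[
Mf(r)=\sup_{t\in\R}\Big(\int_{|x|=r}|S_tf|^2\de\sigma\Big)^{1/2},\qquad r>0.
\]
The theorem of Gigante and Soria \cite{GS} on their maximal square function $Q^*$ reads, in polar coordinates,
\begin{equation}\label{GS}
\|Mf\|_{L^2(0,1)}\le C\|f\|_{\dot H^{1/4}},\qquad C\text{ independent of }n.
\end{equation}
Global $L^q$ bounds for $S^*$ are known for data made of finitely many spherical harmonics \cite{Sj,CS}, and weighted $L^2$ bounds are known for data in $H^{1/4}$ with additional angular regularity \cite{CLS,MZZ}. To our knowledge, no estimate in $\dot H^{1/4}$ that is uniform in the degree and the dimension has gone beyond \eqref{GS} and its rescalings. Our first result is the best possible one. Recall that for $0<\alpha<1/2$ the Riesz potential
\[
I_\alpha G(r)=\int_\R|r-\rho|^{\alpha-1}G(\rho)\de\rho
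\]
is an isomorphism of $L^2(\R)$ onto $\dot H^\alpha(\R)$.

\begin{theorem}\label{main}
Let $1/4\le\alpha<1/2$. For every $f\in\mathcal S(\R^n)$ there is $G\ge0$ such that
\[
Mf(r)\le I_\alpha G(r)\quad\text{for all }r>0,\qquad\|G\|_{L^2(\R)}\le C_\alpha\|f\|_{\dot H^\alpha},
\]
where $C_\alpha$ does not depend on $n$. In particular, with an absolute constant $C$,
\[
\|Mf\|_{L^4(0,\infty)}+\|r^{-1/4}Mf\|_{L^2(0,\infty)}\le C\|f\|_{\dot H^{1/4}}.
\]
\end{theorem}

Conversely, if $h\in C_c^\infty(0,\infty)$, then $f=|x|^{-(n-1)/2}h(|x|)$ satisfies $Mf\ge c_n|h|$ and $\|f\|_{\dot H^\alpha}\le C_n\|h\|_{\dot H^\alpha(\R)}$. Indeed, the map $h\mapsto|x|^{-(n-1)/2}(h(|x|)-h(-|x|))$ is bounded in $L^2$ and, by Hardy's inequality, in $\dot H^1$, and one can interpolate. So $M$ satisfies exactly the same weighted inequalities as the Sobolev embedding on the half-line.

For power weights we can treat every $\alpha$. The power below is forced by scaling.

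\begin{theorem}\label{range}
Let $1\le q<\infty$ and $\alpha_q=\max(\frac14,\frac12-\frac1q)$. The estimate
\begin{equation}\label{weighted}
\Big(\int_0^\infty\big(r^{1/2-\alpha}Mf(r)\big)^q\frac{\de r}r\Big)^{1/q}\le C\|f\|_{\dot H^\alpha},\qquad f\in\mathcal S(\R^n),
\end{equation}
holds if and only if $q\ge2$ and $\alpha_q\le\alpha<n/2$. In that case the best constant is comparable to $n^{\alpha_q-\alpha}$, up to factors depending only on $\alpha$ and $q$.
\end{theorem}

The proof uses no asymptotics of Bessel functions, and its main step does not need the symmetry of the sphere. Let $\Omega\subset\R^n$ be open, let $\varphi\colon\Omega\to\R^k$ be a submersion, and let $E\subset\Omega$ be compact with nonempty interior. Define
\[
M_{\varphi,p}f(w)=\sup_{t\in\R}\|S_tf\|_{L^p(E\cap\{\varphi=w\},\,\sigma)},\qquad w\in\R^k.
\]

\begin{theorem}\label{hyper}
Let $k=1$ and $\varphi\in C^\infty$. Let $2\le p\le\infty$, $2<q<\infty$ and $\gamma=\frac n2-\frac{n-1}p$. Then $\|M_{\varphi,p}f\|_{L^q(\R)}\le C\|f\|_{H^\alpha}$ holds for all $f\in\mathcal S(\R^n)$ if and only if
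\[
\alpha\ge\max\Big(\frac\gamma2,\ \gamma-\frac1q\Big).
\]
In particular, $M_{\varphi,2}$ is bounded from $H^{1/4}(\R^n)$ into $L^4(\R)$.
\end{theorem}

This suggests that the $1/4$ in \eqref{GS} and the $n/(2(n+1))$ in Carleson's problem are two values of one function of the codimension. The next theorem confirms it.

\begin{theorem}\label{codim}
Let $1\le k\le n$ and $\varphi\in C^2$. If $\alpha>\frac k{2(k+1)}$, then
\[
\|M_{\varphi,2}f\|_{L^2(\R^k)}\le C\|f\|_{H^\alpha},\qquad f\in\mathcal S(\R^n).
\]
\end{theorem}

The case $k=n$ is the theorem of Du and Zhang, and the case of a linear $\varphi$ follows from it by Plancherel's theorem. What is new is that the leaves may be curved. The exponent cannot be lowered: take $\varphi(y,z)=y$ and $f=f_1(y)e^{-|z|^2}$, where $f_1$ runs over the examples of \cite{DK,B} in $\R^k$. For $k\ge2$ we do not obtain the endpoint, and we do not know whether some particular curved foliations allow a smaller exponent.

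In the following statement we write $f=\sum f_j$ with $f_j\in\mathcal S$ and $\sum\|f_j\|_{H^\alpha}<\infty$, and we represent $S_tf$ by $\sum S_tf_j$.

\begin{corollary}
Let $f\in H^\alpha(\R^n)$. If $1/4\le\alpha<1/2$, then $S_tf\to f$ in $L^2(\{|x|=r\})$ as $t\to0$, for all $r$ outside a set of Hausdorff dimension at most $1-2\alpha$. Under the hypotheses of Theorem~\ref{codim}, $S_tf\to f$ in $L^2(E\cap\{\varphi=w\})$ for almost every $w$.
\end{corollary}

\begin{proof}
If $\sum Mf_j(r)<\infty$, the series converges in $L^2(\{|x|=r\})$ uniformly in $t$, so its sum is continuous in $t$. By Theorem~\ref{main}, $\sum Mf_j\le I_\alpha G$ with $G\in L^2$. The set $\{I_\alpha G=\infty\}$ carries no nonzero measure $\mu$ with $\|I_\alpha\mu\|_2^2=c\iint|r-\rho|^{2\alpha-1}\de\mu\de\mu<\infty$, and Frostman's lemma bounds its dimension. For the second claim, note that $\sum M_{\varphi,2}f_j\in L^2$.
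\end{proof}

Divergence sets on the line and for radial data were studied in \cite{BBCR,BR}.

As in \cite{GS}, the problem for spheres can be put in one-dimensional form. Let $\{\mathcal Y_j\}$ be an orthonormal basis of spherical harmonics, write $\widehat f(\xi)=|\xi|^{-(n-1)/2}\sum g_j(|\xi|)\mathcal Y_j(\xi/|\xi|)$, and let $\nu_j=\frac{n-2}2+\deg\mathcal Y_j$. Put
\[
U_\nu^*g(r)=\sup_{t\in\R}\Big|\int_0^\infty e^{-its^2}\sqrt{rs}\,J_\nu(rs)g(s)\de s\Big|.
\]
Then
\begin{equation}\label{harm}
(Mf)^2\le\sum_j(U_{\nu_j}^*g_j)^2,\qquad\|f\|_{\dot H^\alpha}^2=\sum_j\|s^\alpha g_j\|_2^2,
\end{equation}
with equality in the first relation when there is only one term.

Sections 2 to 4 prove Theorems \ref{main}, \ref{range} and \ref{hyper}. Sections 5 to 7 prove Theorem~\ref{codim} and can be read independently. We shall use three known results.

\begin{lemma}[H\"ormander \cite{H}]\label{hor}
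Let $a\in C_c^\infty(\R^m\times\R^m)$, and let $\Phi$ be real and smooth with $\det\partial_x\partial_y\Phi\ne0$ on the support of $a$. For real $\lambda\neq0$, the operator with kernel $e^{i\lambda\Phi}a$ has norm at most $C|\lambda|^{-m/2}$ on $L^2(\R^m)$. The constant is uniform when $\Phi$ depends smoothly on a parameter in a compact set.
\end{lemma}

\begin{lemma}[Hardy--Littlewood, Stein--Weiss \cite{SW}]\label{sw}
If $0<\alpha<1/2$, $2\le q<\infty$ and $b=\alpha-\frac12+\frac1q\ge0$, then $\||r|^{-b}I_\alpha G\|_{L^q(\R)}\le C\|G\|_2$.
\end{lemma}

\begin{lemma}[Bourgain--Demeter \cite{BD}]\label{bd}
Let $k\ge2$ and $p=\frac{2(k+1)}{k-1}$. Let $\theta$ run over a family of balls of radius $A/K$ in $B(0,A)\subset\R^{k-1}$ that overlap at most $A$ times. If $F_\theta\in L^p(\R^k)$ has spectrum in $\{(\eta,s):\eta\in\theta,\ |s+|\eta|^2|\le AK^{-2}\}$, then for every $\eps>0$
\[
\Big\|\sum F_\theta\Big\|_p^2\le C_{A,\eps}K^\eps\sum\|F_\theta\|_p^2 .
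\]
\end{lemma}

The last lemma also holds for functions with values in a separable Hilbert space. To see this, apply it to a Gaussian linear combination of the coordinates, take $p$-th moments and use Minkowski's inequality.

\section{Boundedness of $M_{\varphi,p}$ in codimension one}

In this section $E$ is a Borel set, possibly unbounded, $\varphi$ is a smooth real function with nonvanishing gradient near $E$, and $\Sigma_r=E\cap\{\varphi=r\}$. We assume that $\sigma(\Sigma_r)$ is locally bounded in $r$ and that, for all $r$, $\rho$ and real $\lambda\ne0$,
\begin{gather}
\operatorname{dist}(\Sigma_r,\Sigma_\rho)\ge c|r-\rho|,\label{H1}\\
\Big|\int_{\Sigma_\rho}\int_{\Sigma_r}e^{i\lambda x\cdot y}F(x)F'(y)\de\sigma(x)\de\sigma(y)\Big|\le C|\lambda|^{-(n-1)/2}\|F\|_2\|F'\|_2.\label{H2}
\end{gather}
Let $2\le p\le\infty$ and $\gamma=\frac n2-\frac{n-1}p$.

We follow the $TT^*$ scheme of \cite{C,KR}, with an operator valued kernel. We estimate that kernel in complex time by the Phragm\'en--Lindel\"of principle, a device familiar from heat kernel bounds \cite{CoS}.

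\begin{lemma}\label{kernel}
Let $\gamma/2\le\alpha<\gamma$. For $r\ne\rho$, $t\in\R$, $F\in L^{p'}(\Sigma_r)$ and $F'\in L^{p'}(\Sigma_\rho)$,
\[
\int_0^\infty a^{\alpha-1}\big|\langle e^{(a+it)\Delta}(F\sigma),F'\sigma\rangle\big|\de a\le C|r-\rho|^{2\alpha-2\gamma}\|F\|_{p'}\|F'\|_{p'}.
\]
\end{lemma}

\begin{proof}
Let $d=c|r-\rho|$ be as in \eqref{H1} and let $\zeta=a+it$. We claim that
\begin{equation}\label{complex}
\big|\langle e^{\zeta\Delta}(F\sigma),F'\sigma\rangle\big|\le C|\zeta|^{-\gamma}e^{-ad^2/(4|\zeta|^2)}\|F\|_{p'}\|F'\|_{p'}.
\end{equation}
The kernel of $e^{\zeta\Delta}$ is $(\Lambda/\pi)^{n/2}e^{-\Lambda|x-y|^2}$ with $\Lambda=1/(4\zeta)$, and its size gives \eqref{complex} for $p=\infty$. For $p=2$ consider
\[
\Psi(\Lambda)=\Lambda^{(n-1)/2}\iint e^{-\Lambda(|x-y|^2-d^2)}F(x)\overline{F'(y)}\de\sigma(x)\de\sigma(y).
\]
By \eqref{H1}, $\Psi$ is holomorphic in $\operatorname{Re}\Lambda>0$, continuous up to the boundary, and of polynomial growth. On the imaginary axis the factors $e^{-\Lambda|x|^2}$ and $e^{-\Lambda|y|^2}$ have modulus one, so \eqref{H2} gives $|\Psi|\le C\|F\|_2\|F'\|_2$ there. By Phragm\'en--Lindel\"of the same bound holds in the half-plane. This is \eqref{complex} for $p=2$, and interpolation gives the other $p$.

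We now integrate \eqref{complex}. The range $a>|t|$ contributes at most
\[
C\int_0^\infty a^{\alpha-\gamma-1}e^{-d^2/(8a)}\de a=Cd^{2\alpha-2\gamma}.
\]
The range $a<|t|$ contributes at most
\[
C|t|^{-\gamma}\int_0^{|t|}a^{\alpha-1}e^{-ad^2/(8t^2)}\de a\le C\min\big(|t|^{\alpha-\gamma},\ |t|^{2\alpha-\gamma}d^{-2\alpha}\big).
\]
This is at most $Cd^{2\alpha-2\gamma}$: use the first entry if $|t|\ge d^2$ and the second otherwise.
\end{proof}

\begin{proposition}\label{dom}
Assume \eqref{H1} and \eqref{H2}. Let $\gamma/2\le\alpha<\gamma$ and suppose that $\beta=\alpha-\gamma+\frac12>0$. If $\widehat f\in L^1$ and $f\in\dot H^\alpha$, there is $G\ge0$ with $\|G\|_2\le C\|f\|_{\dot H^\alpha}$ and $M_{\varphi,p}f\le I_\beta G$ almost everywhere.
\end{proposition}

\begin{proof}
Let $\phi\ge0$ be bounded with compact support. We first show that
\begin{equation}\label{energy}
\int\phi\,M_{\varphi,p}f\de r\le B\|I_\beta\phi\|_2,\qquad B=C\|f\|_{\dot H^\alpha}.
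\end{equation}
Linearize with a measurable $t(r)$ and a measurable family of functions $F_r$ in the unit ball of $L^{p'}(\Sigma_r)$. The quantity to be bounded is
\[
\int\phi(r)\int_{\Sigma_r}S_{t(r)}f\,\overline{F_r}\de\sigma\de r=\int\widehat f\,\overline h\de\xi,\qquad
h(\xi)=\int\phi(r)e^{it(r)|\xi|^2}\widehat{F_r\sigma}(\xi)\de r.
\]
Since $\Gamma(\alpha)|\xi|^{-2\alpha}=\int_0^\infty a^{\alpha-1}e^{-a|\xi|^2}\de a$, Lemma~\ref{kernel} gives
\begin{align*}
\Gamma(\alpha)\int\frac{|h|^2}{|\xi|^{2\alpha}}\de\xi
&=\int_0^\infty a^{\alpha-1}\iint\phi(r)\phi(\rho)\big\langle e^{(a+it(\rho)-it(r))\Delta}(F_r\sigma),F_\rho\sigma\big\rangle\de r\de\rho\de a\\
&\le C\iint\phi(r)\phi(\rho)|r-\rho|^{2\beta-1}\de r\de\rho=C'\|I_\beta\phi\|_2^2 .
\end{align*}
The Cauchy--Schwarz inequality yields \eqref{energy}.

For real $\psi\in L^2(\R)$ put $P(\psi)=\inf_\phi\big(B\|\psi+I_\beta\phi\|_2-\int\phi\,M_{\varphi,p}f\big)$. This functional is sublinear, and $|P(\psi)|\le B\|\psi\|_2$ by \eqref{energy}. The Hahn--Banach theorem provides $G$ with $\int G\psi\le P(\psi)$ for all $\psi$. Then $\|G\|_2\le B$, and the choice $\psi=-I_\beta\phi$ gives $\int\phi\,M_{\varphi,p}f\le\int\phi\,I_\beta G$ for every $\phi$. Finally replace $G$ by $|G|$.
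\end{proof}

\begin{proof}[Proof of Theorem \ref{hyper}, sufficiency]
Cover $E$ by finitely many small balls. In each of them \eqref{H1} holds and, after a rotation, the level sets lie on graphs $x_n=\psi(x',r)$ with $\psi$ smooth and $|\nabla_{x'}\psi|\le1/2$. The phase in \eqref{H2} is $x'\cdot y'+\psi(x',r)\psi(y',\rho)$. Its mixed Hessian has determinant
\[
1+\nabla_{x'}\psi(x',r)\cdot\nabla_{y'}\psi(y',\rho)\ge3/4,
\]
so \eqref{H2} follows from Lemma~\ref{hor}. For $\alpha=\max(\gamma/2,\gamma-1/q)$ we have $0<\frac12-\frac1q\le\beta<\frac12$. Hence Proposition~\ref{dom} applies, and $I_\beta$ maps $L^2$ into $L^q$ of the bounded set $\varphi(E)$.
\end{proof}

\section{Boundedness of $U_\nu^*$}

Here $\nu\in\{0,\frac12,1,\frac32,\dots\}$, and $g$ is bounded and rapidly decreasing on $(0,\infty)$.

\begin{proposition}\label{unif}
Let $1/4\le\alpha<1/2$. For all $\nu$ and $g$ there is $G\ge0$ with $U_\nu^*g\le I_\alpha G$ on $(0,\infty)$ and $\|G\|_2\le C_\alpha\|s^\alpha g\|_2$.
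\end{proposition}

\begin{proof}
Let $m\in\{2,3\}$, let $\Theta\subset S^{m-1}$ be a small cap, and take $\varphi(x)=|x|$ on the cone over $\Theta$, so that $\Sigma_r=r\Theta$. Condition \eqref{H1} is clear. Condition \eqref{H2} holds for $r=\rho=1$ by the computation just made. For general $r,\rho>0$, its left side is therefore at most
\[
C(r\rho)^{m-1}|\lambda r\rho|^{-\frac{m-1}2}\|F(r\,\cdot)\|_{L^2(\Theta)}\|F'(\rho\,\cdot)\|_{L^2(\Theta)}=C|\lambda|^{-\frac{m-1}2}\|F\|_2\|F'\|_2 .
\]
Apply Proposition~\ref{dom} with $p=2$, $\gamma=1/2$, $\beta=\alpha$, and add over finitely many caps. We get $Mf\le I_\alpha G$ almost everywhere, with $\|G\|_2\le C_\alpha\|f\|_{\dot H^\alpha}$, in dimensions $2$ and $3$.

Every $\nu$ equals $\frac{m-2}2+\deg\mathcal Y$ for a normalized harmonic $\mathcal Y$ in one of these two dimensions. Taking $\widehat f=|\xi|^{-(m-1)/2}g(|\xi|)\mathcal Y(\xi/|\xi|)$ in \eqref{harm} gives the claim for almost every $r$.

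To reach every $r$, average over $(r-\eps,r+\eps)$ and let $\eps\to0$. The function $U_\nu^*g$ is lower semicontinuous. The averages of $I_\alpha G$ tend to $I_\alpha G(r)$ when this is finite, by dominated convergence, since the averages of $|\cdot|^{\alpha-1}$ are at most $C|\cdot|^{\alpha-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G_j$ correspond to $g_j$, and put $G=(\sum G_j^2)^{1/2}$. By \eqref{harm} and Minkowski's inequality, $Mf\le I_\alpha G$ and $\|G\|_2\le C_\alpha\|f\|_{\dot H^\alpha}$. The last assertion follows from Lemma~\ref{sw}.
\end{proof}

\begin{proposition}\label{gain}
If $2\le q<\infty$ and $\alpha_q\le\alpha<\nu+1$, then
\[
\|r^{1/2-\alpha}U_\nu^*g\|_{L^q(\mathrm dr/r)}\le C_{\alpha,q}(\nu+1)^{\alpha_q-\alpha}\|s^\alpha g\|_2 .
\]
\end{proposition}

\begin{proof}
For $\alpha=\alpha_q$, combine Proposition~\ref{unif} and Lemma~\ref{sw}. Let $b=\alpha-\alpha_q>0$. For $2^j\le r<2^{j+1}$, split $g$ at $s_j=(\nu+1)2^{-j-2}$. By the case $\alpha=\alpha_q$, and because $q\ge2$, the square of the contribution of the parts $s>s_j$ is at most
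\[
C\sum_{j\in\Z}2^{-2jb}\int_{s_j}^\infty s^{2\alpha_q}|g|^2\de s\le C(\nu+1)^{-2b}\|s^\alpha g\|_2^2 .
\]
The parts $s\le s_j$ contribute to $r^{1/2-\alpha}U_\nu^*g(r)$ at most
\[
\int_0^\infty h(rs)\,s^{\alpha+1/2}|g(s)|\frac{\de s}s,\qquad h(x)=x^{1-\alpha}|J_\nu(x)|\chi_{(0,(\nu+1)/2]}(x).
\]
By Young's inequality on the multiplicative group, this has norm at most $\|h\|_{L^a(\mathrm dx/x)}\|s^\alpha g\|_2$, where $\frac1a=\frac12+\frac1q$. We have $|J_\nu(x)|\le(x/2)^\nu/\Gamma(\nu+1)$, and $\nu+1-\alpha\ge c_\alpha>0$ since $2\nu$ is an integer. Stirling's formula gives
\[
\|h\|_{L^a(\mathrm dx/x)}\le C_\alpha(\nu+1)^{1/2-\alpha}(e/4)^\nu\le C(\nu+1)^{-b}.\qedhere
\]
\end{proof}

Since $\nu_j+1\ge n/2$, Proposition~\ref{gain}, \eqref{harm} and the triangle inequality in $L^{q/2}$ prove \eqref{weighted} in the stated range, with $C\le C_{\alpha,q}n^{\alpha_q-\alpha}$.

\section{Necessity of the conditions}

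\begin{proof}[End of the proof of Theorem \ref{range}]
If $f(0)\ne0$, then $Mf(r)\ge cr^{(n-1)/2}$ for small $r$, which forces $\alpha<n/2$. Next fix a smooth function supported in an annulus, and add $N$ widely separated dilates of it, each normalized in $\dot H^\alpha$. The right side of \eqref{weighted} is $O(N^{1/2})$, while the time $t=0$ shows that the left side is at least $cN^{1/q}$. So $q\ge2$.

It remains to show that the best constant is at least $c_{\alpha,q}\lambda^{\alpha_q-\alpha}$ for every $\lambda\ge n$. One then takes $\lambda\to\infty$ and $\lambda=n$. Write a radial solution as $\sigma(S^{n-1})^{-1/2}r^{-(n-1)/2}v(r,t)$. Then $Mf=\sup_t|v|$ and
\[
i\partial_tv=\mathcal Lv,\qquad\mathcal L=-\partial_r^2+V,\qquad V(r)=\frac{(n-1)(n-3)}{4r^2}.
\]
On $[1,4]$, $V$ and each of its derivatives is $O(\lambda^2)$. Solve
\[
\dot x=2\xi,\quad\dot\xi=-V'(x),\quad\dot\vartheta=\xi^2-V(x),\qquad(x,\xi,\vartheta)(0)=(2,\lambda,0).
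\]
For $0\le t\le c/\lambda$ we have $2\le x\le3$ and $\lambda/2\le\xi\le2\lambda$. Let $\lambda^{-1}\le b\le\lambda^{-1/2}$ and $a(r)=b^{-1/2}a_0(r/b)$, where $a_0\in C_c^\infty(-1,1)$ and $\|a_0\|_2=1$. For $\tilde v=e^{i\xi(r-x)+i\vartheta}a(r-x)$ one computes
\[
|(i\partial_t-\mathcal L)\tilde v|=\big|a''(r-x)-[V(r)-V(x)-V'(x)(r-x)]\,a(r-x)\big|,
\]
which has $L^2$ norm $O(b^{-2}+\lambda^2b^2)=O(b^{-2})$.

Take $v(\cdot,0)=\tilde v(\cdot,0)$. Then $\|\mathcal L^jv(\cdot,0)\|_2\le C_j\lambda^{2j}$ for all $j$, so $\|f\|_{\dot H^\alpha}\le C_\alpha\lambda^\alpha$. By Duhamel's formula, $\|v-\tilde v\|_2\le1/2$ for $0\le t\le cb^2$. For these $t$ we get $\int_{|r-x(t)|<b}(Mf)^2\ge1/4$. At least $c\lambda b$ of these intervals are disjoint, and H\"older's inequality gives
\[
\|Mf\|_{L^q(1,4)}\ge c\lambda^{1/q}b^{2/q-1/2}.
\]
The choices $b=\lambda^{-1/2}$ and $b=\lambda^{-1}$ give $c\lambda^{1/4}$ and $c\lambda^{1/2-1/q}$, as required.
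\end{proof}

\begin{proof}[End of the proof of Theorem \ref{hyper}]
Let $x_0$ be interior to $E$ and let $e$ be the unit vector along $\nabla\varphi(x_0)$. For large $\lambda$ and $b$ as above, take $f=b^{-n/2}\exp(i\lambda e\cdot x-|x-x_0|^2/b^2)$. Then $\|f\|_{H^\alpha}\le C\lambda^\alpha$, and $|S_tf|\ge cb^{-n/2}$ on $B(x_0+2t\lambda e,b)$ for $0\le t\le cb^2$. Thus $M_{\varphi,p}f\ge cb^{-\gamma}$ on an interval of length $c\lambda b^2$. The same two choices of $b$ give $\alpha\ge\gamma/2$ and $\alpha\ge\gamma-1/q$.
\end{proof}

\section{Boundedness of the broad part}

We prove Theorem~\ref{codim} by the induction on scales of Du and Zhang \cite{DZ} (see also \cite{Hi}), which rests on the broad--narrow analysis of \cite{BG}. We need a multilinear estimate and a decoupling estimate in which the leaves are integrated out, so that the exponents are those of $\R^{k+1}$. The foliation must be allowed to move with time, because Galilean transformations make it do so.

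Write $x=(y,z)$ and $\xi=(\eta,\zeta)$ in $\R^k\times\R^d$, where $d=n-k$. If $d=0$, the variable $z$ is absent. Fix $\eps>0$. We let $K\ge4$ be an integer, to be chosen later. Constants $C$ may depend on $n$ and $\eps$, and constants $C_K$ also on $K$. In any dimension, put $\omega(v)=(1+|v|)^{-N}$ with $N=n+2$. If $F$ is bounded with spectrum in the unit ball, then reproducing $F$ with a Schwartz kernel gives
\begin{equation}\label{LC}
|F(a)|^2\le C\int|F(a'+h)|^2\omega(h)\de h\qquad\text{for }|a-a'|\le1.
\end{equation}

\begin{lemma}\label{prop}
Let $W>0$ be bounded, with $W(x)\le CW(x')(1+|x-x'|/\rho)^N$ for all $x,x'$. If $f\in L^2$ has spectrum in $B(\xi_0,\delta)$, $\rho\ge1/\delta$ and $|t|\le\rho/\delta$, then
\[
\int|S_tf(x+2t\xi_0)|^2W(x)\de x\le C\int|f|^2W.
\]
\end{lemma}

\begin{proof}
We have $|S_tf(x+2t\xi_0)|=|a(D)f(x)|$, where $a(\xi)=e^{-it|\xi-\xi_0|^2}\chi((\xi-\xi_0)/\delta)$ and $\chi$ is a fixed bump function. The derivatives of $a$ of order $l$ are $O(\rho^l)$. Cut the kernel of $a(D)$ with a smooth, compactly supported partition of unity $\psi(x/\rho-j)$, $j\in\Z^n$. Integration by parts shows that the $j$-th piece has a multiplier of size $O((1+|j|)^{-L})$ for every $L$. Its kernel is supported in $B(\rho j,C\rho)$, and $W$ is essentially constant on cubes of side $\rho$. So its norm on $L^2(W)$ is $O((1+|j|)^{N/2-L})$, which is summable.
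\end{proof}

Call $\varphi\colon\R^{n+1}\to\R^k$ \emph{$\delta$-flat} if $\varphi(y,z,t)-y$ is Lipschitz with constant $\delta\le1/2$. For such $\varphi$ define
\[
\cE^\rho f(w,t)=\rho^{-k}\int_{\R^n}|S_tf(x)|^2\,\omega\Big(\frac{\varphi(x,t)-w}\rho\Big)\de x .
\]
Call sets $\theta_0,\dots,\theta_k\subset\R^k$ \emph{transverse} if $|\det(\eta_1-\eta_0,\dots,\eta_k-\eta_0)|\ge K^{-k}$ whenever $\eta_j\in\theta_j$. The next result is a version on the space of leaves of the multilinear restriction theorem \cite{BCT}. The iteration is modelled on those of Guth \cite{G} and Bejenaru \cite{Be}.

\begin{proposition}\label{broad}
Let $\delta$ be small enough in terms of $n$, $\eps$ and $K$, and let $\varphi$ be $\delta$-flat. If $\theta_0,\dots,\theta_k$ are transverse and $f_j$ has spectrum in $(\theta_j\times\R^d)\cap B(0,1)$, then for $R\ge1$
\[
\int_{[-2R,2R]^{k+1}}\prod_{j=0}^k(\cE^1f_j)^{1/k}\le C_{K,\delta}R^\eps\prod_{j=0}^k\|f_j\|_2^{2/k}.
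\]
\end{proposition}

\begin{proof}
At the cost of a factor depending on $\delta$, we may assume that $f_j$ has spectrum in $B(\xi_j,\delta)$, where $\xi_j=(\eta_j,\zeta_j)\in B(0,1)$ and $\eta_j\in\theta_j$. Let $\rho\ge1/\delta$ and $\rho'=\rho/\delta$. Let $Q\subset\R^{k+1}$ be the cube of side $\rho'$ centred at $(w_0,t_0)$. For $(w,t)\in Q$, flatness gives
\[
\varphi(x+2(t-t_0)\xi_j,t)=\varphi(x,t_0)+2(t-t_0)\eta_j+O(\rho).
\]
Hence, by Lemma~\ref{prop},
\[
\cE^\rho f_j(w,t)\le C\,\cE^\rho f_j(w-2(t-t_0)\eta_j,t_0).
\]
Apply the Loomis--Whitney inequality in the basis $(2\eta_j,1)$, $0\le j\le k$. It gives
\begin{align*}
\int_Q\prod_j(\cE^\rho f_j)^{1/k}&\le C_K\prod_j\Big(\int_{|w-w_0|\le C\rho'}\cE^\rho f_j(w,t_0)\de w\Big)^{1/k}\\
&\le C_K|Q|\prod_j\cE^{\rho'}f_j(w_0,t_0)^{1/k}.
\end{align*}
In the last step we used $\rho^{-k}\int_{|w-w_0|\le C\rho'}\omega(\frac{v-w}\rho)\de w\le C\omega(\frac{v-w_0}{\rho'})$.

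Let $\mathcal I(\rho,T)$ be the integral of $\prod_j(\cE^\rho f_j)^{1/k}$ over $[-T,T]^{k+1}$. Integrating in $(w_0,t_0)$, we obtain
\[
\mathcal I(\rho,T)\le C_K\,\mathcal I(\rho',T+\rho'),
\]
with $C_K$ independent of $\delta$. Let $l\ge1$ be the least integer with $\delta^{-l}\ge R$. Since $\cE^1\le\delta^{-k}\cE^{1/\delta}$ and $\cE^\rho f\le\rho^{-k}\|f\|_2^2$,
\[
\mathcal I(1,2R)\le C_\delta C_K^{l-1}\mathcal I(\delta^{-l},4\delta^{-l})\le C_\delta' C_K^{l-1}\prod_j\|f_j\|_2^{2/k}.
\]
Finally $l-1\le\log R/\log(1/\delta)$, so $C_K^{l-1}\le R^\eps$ when $\delta$ is small.
\end{proof}

\section{Boundedness of the narrow part}

From now on
\[
p=\frac{2(k+1)}{k-1},\qquad m=\frac{k+1}2,\qquad\kappa=\frac k{k+1},
\]
so that $2/p+1/m=1$ (with $p=\infty$ if $k=1$). Let $\varphi$ be $\delta$-flat. The equation $\varphi(y,z,t)=w$ has a unique solution $y=Y(w,z,t)$. The map $w\mapsto y$ is bi-Lipschitz with constant $2$, and $Y-w$ is $C\delta$-Lipschitz in all the variables.

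Let $R$ be a multiple of $K^2$ and $Z=[-R,R]^d$. For a cube $Q\subset\R^{k+1}$ of side $K^2$ put
\[
\|u\|_Q^2=\Big\|\int_Z|u(Y(w,z,t),z,t)|^2\de z\Big\|_{L^{p/2}(Q)}.
\]
Tile $\R^k$ by cubes $\theta$, and each $\theta\times\R^d$ by cubes $\tau$, all of side $1/(K\sqrt n)$. Let $u=S_tf$, where $f$ has spectrum in $B(0,1)$. Let $f_\theta$ and $f_\tau$ be the Fourier projections of $f$ to $\theta\times\R^d$ and to $\tau$, and let $u_\theta$, $u_\tau$ be the corresponding solutions. We keep only the cubes that meet the unit ball. A family $\mathcal V$ of cubes $\theta$ is \emph{narrow} if their centres lie within $2k/K$ of an affine hyperplane of $\R^k$.

For $h=(h_1,h_2,h_3)\in\R^k\times\R^d\times\R$, let $T_h$ be the Fourier multiplier in $x$ with symbol $e^{i(h_1\cdot\eta+h_2\cdot\zeta-h_3|\eta|^2)}$. It preserves solutions, spectra and $L^2$ norms. Averages over $h$ will take care of all the tails.

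\begin{proposition}\label{narrow}
Let $\delta K^2$ be small enough in terms of $n$. There is a probability measure $\mu$ on $\R^{n+1}$, depending only on $n$, $k$ and $K$, such that for every $Q$ and every narrow $\mathcal V$
\[
\Big\|\sum_{\theta\in\mathcal V}u_\theta\Big\|_Q^2\le CK^\eps\int\sum_\tau\|T_hu_\tau\|_Q^2\de\mu(h).
\]
\end{proposition}

\begin{proof}
Write $X(u)\preceq X'(u)$ if $X(u)\le C\int X'(T_hu)\de\mu(h)$ for some probability measure $\mu$ depending only on $n$, $k$ and $K$. Convolving the measures shows that this relation is transitive.

Let $(w_Q,t_Q)$ be the centre of $Q$, and tile $Z$ by cubes $J$ of side $K^2$ and centre $z_J$. Put $c_J=Y(w_Q,z_J,t_Q)-w_Q$, $\omega_J(z)=\omega((z-z_J)/K^2)$ and
\[
[u]^2=\Big\|\sum_J\int_{\R^d}|u(w+c_J,z,t)|^2\omega_J(z)\de z\Big\|_{L^{p/2}(Q)}.
\]

\emph{Step 1: flattening the leaves.} For $(w,t)\in Q$ and $z\in J$ we have $|Y(w,z,t)-w-c_J|\le C\delta K^2\le1$. Also
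\[
c\int_J|F|^2\le\int|F|^2\omega_J\le C\sum_{j\in\Z^d}\omega(j)\int_J|F(z+K^2j)|^2\de z.
\]
Using \eqref{LC} in the variable $y$ and Minkowski's inequality, we get
\begin{equation}\label{s1}
\|u\|_Q^2\preceq[u]^2\preceq\|u\|_Q^2 .
\end{equation}

\emph{Step 2: removing the evolution along the leaves.} Let $v=e^{-i(t-t_Q)\Delta_z}u$. For fixed $y$ and $t$, apply Lemma~\ref{prop} in $\R^d$, forwards and backwards in time, with the unit ball as spectrum and $\rho=K^2$. It gives
\begin{equation}\label{s2}
C^{-1}[u]\le[v]\le C[u].
\end{equation}
Note that $v$ solves $\partial_tv=i\Delta_yv$, so $T_h$ acts on $v$ as the translation by $h$ in $(y,z,t)$.

\emph{Step 3: decoupling in $\eta$.} We claim that
\begin{equation}\label{s3}
\Big[\sum_{\theta\in\mathcal V}v_\theta\Big]^2\preceq K^\eps\sum_{\theta\in\mathcal V}[v_\theta]^2 .
\end{equation}
If $k=1$, then $\mathcal V$ has $O(1)$ elements and this is clear. Let $k\ge2$. The function $V_\theta(w,t)=(v_\theta(w+c_J,\cdot,t))_J$ takes values in the Hilbert space $\bigoplus_JL^2(\omega_J)$, and its spectrum lies on $\{(\eta,-|\eta|^2):\eta\in\overline\theta\}$. Multiply it by a Schwartz function $\psi_Q$ adapted to $Q$, with $|\psi_Q|\ge1$ on $Q$ and spectrum in $B(0,K^{-2})$.

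After a rotation of $\R^k$, the hyperplane is $\{\eta_k=a\}$ with $|a|\le C$. For each fixed $w_k$, the functions
\[
(w',t)\mapsto e^{-ia^2t}(\psi_QV_\theta)(w',w_k+2at,t),\qquad\theta\in\mathcal V,
\]
satisfy the hypotheses of Lemma~\ref{bd}, because $(\eta_k-a)^2=O(K^{-2})$ on $\theta$. Apply that lemma, integrate in $w_k$ and use Minkowski's inequality. The left side of \eqref{s3} is then at most
\[
CK^\eps\sum_{\theta\in\mathcal V}\|\psi_QV_\theta\|_p^2\le CK^\eps\sum_{\theta\in\mathcal V}\sum_{j\in\Z^{k+1}}\omega(j)\|V_\theta\|_{L^p(Q+K^2j)}^2 .
\]
For $j=(j',j'')\in\Z^k\times\Z$, the last norm equals $[T_hv_\theta]$ with $h=K^2(j',0,j'')$. This proves \eqref{s3}.

\emph{Step 4: orthogonality in $\zeta$.} The weight $\omega_J$ is comparable to a positive integrable function with spectrum in $B(0,K^{-2})$. So for fixed $y$ and $t$ the functions $v_\tau(y,\cdot,t)$, $\tau\subset\theta\times\R^d$, are almost orthogonal in $L^2(\omega_J)$. The triangle inequality in $L^{p/2}$ gives
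\begin{equation}\label{s4}
[v_\theta]^2\le C\sum_{\tau\subset\theta\times\R^d}[v_\tau]^2 .
\end{equation}

The frequency projections and the map $u\mapsto v$ commute with $T_h$. Apply \eqref{s1}, \eqref{s2}, \eqref{s3} and \eqref{s4} in turn, and then \eqref{s2} and \eqref{s1} to each $u_\tau$.
\end{proof}

\section{Boundedness of $M_{\varphi,2}$ in codimension $k$}

Given $K$, fix $\delta$ so that Propositions \ref{broad} and \ref{narrow} hold, and let $\delta_1=\delta/(1+3\sqrt n)$. A map $\varphi\in C^2(\R^{n+1},\R^k)$ is \emph{$R$-admissible} if, everywhere,
\[
\varphi(0,t)=0,\qquad\|D_x(\varphi-y)\|\le\delta_1,\qquad\sup_{|v|\le4}\|(\partial_t+v\cdot\nabla_x)D_x\varphi\|\le\delta_1/R.
\]
The last condition is chosen because it is preserved exactly by parabolic rescaling. These conditions imply $|\partial_t\varphi|\le\delta_1|x|/R$. A weight $H\ge0$ on $\R^{k+1}$ is \emph{admissible} if
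\[
\int_QH^m\le\ell^k\quad\text{for every cube $Q$ of side }\ell\ge K^2.
\]
Let $B_R=\{|x|\le R,\ |t|\le R\}$. Let $A(R)$ be the least constant such that
\[
\int_{B_R}|S_tf(x)|^2H(\varphi(x,t),t)\de x\de t\le A(R)\|f\|_2^2
\]
for all $R$-admissible $\varphi$, all admissible $H$ and all $f$ with spectrum in $B(0,1)$. For $R\ge1$, H\"older's inequality gives $\int_{B_R}H(\varphi,t)\le C_KR^{n+1}$. Since $|S_tf|\le C\|f\|_2$, we have $A(R)\le C_KR^{n+1}$.

\begin{lemma}\label{loc}
If $f$ has spectrum in $B(0,1/2)$, then for $\varphi$ and $H$ as above
\[
\int_{B_R}|S_tf|^2H(\varphi,t)\le(CA(R)+C_K)\int|f(x)|^2\omega(x/R)\de x.
\]
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(B(0,1))$ equal $1$ on $B(0,1/2)$. Write $f=\chi(D)f_1+\chi(D)f_2$, where $f_1$ is the restriction of $f$ to $|x|\le5R$ and $f_2=f-f_1$. The definition of $A(R)$ handles the first term. For $|t|\le R$ and $|x|\ge4R$, the kernel of $S_t\chi(D)$ is $O(|x|^{-L})$ for every $L$. Thus $|S_t\chi(D)f_2|^2\le CR^{-n-1}\int|f|^2\omega(\cdot/R)$ on $B_R$, which handles the second term.
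\end{proof}

\begin{proposition}\label{ind}
If $K$ is large enough in terms of $n$ and $\eps$, then $A(R)\le C_KR^{\kappa+\eps}$ for all $R=K^{2l}$, $l\ge0$.
\end{proposition}

\begin{proof}
We shall show that, for $l\ge1$ and $R'=R/K^2$,
\begin{equation}\label{rec}
A(R)\le C_KR^{\kappa+\eps}+CK^{2\kappa+\eps}A(R').
\end{equation}
Once $CK^{-\eps}\le1/2$, the quotient $a_l=A(R)/R^{\kappa+\eps}$ satisfies $a_l\le C_K+a_{l-1}/2$, so it is bounded.

Compose $\varphi-y$ with the nearest point projection of $x$ onto the ball $|x|\le3\sqrt nR$. This gives a $\delta$-flat map $\tilde\varphi$ that equals $\varphi$ over that ball, and we apply Sections 5 and 6 to $\tilde\varphi$. Let
\[
\mathcal B=[-2R,2R]^k\times[-R,R],\qquad\mathcal D=\{(x,t):z\in Z,\ (\tilde\varphi(x,t),t)\in\mathcal B\}.
\]
Since $|\tilde\varphi-y|\le R/2$, we have $B_R\subset\mathcal D\subset\{|x|\le3\sqrt nR\}$. Tile $\mathcal B$ by cubes $Q$ of side $K^2$. Changing variables from $y$ to $w$ and using H\"older's inequality,
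\begin{equation}\label{start}
\int_{B_R}|u|^2H(\varphi,t)\le C\sum_Q\|H\|_{L^m(Q)}\|u\|_Q^2 .
\end{equation}

Call $\theta$ \emph{significant} for $Q$ if $\|u_\theta\|_Q\ge K^{-k}\max_{\theta'}\|u_{\theta'}\|_Q$. Call $Q$ \emph{narrow} if its significant cubes form a narrow family, and \emph{broad} otherwise.

\emph{Broad cubes.} Take a simplex of maximal volume with vertices at centres of significant cubes $\theta_0,\dots,\theta_k$. All its heights exceed $2k/K$, since otherwise the family would be narrow. So the matrix of its edges from one vertex has least singular value at least $2\sqrt k/K$. Moving the vertices within their cubes changes this matrix by at most $\sqrt k/K$ in norm. Hence $\theta_0,\dots,\theta_k$ are transverse, and by significance
\[
\|u\|_Q^2\le C_K\prod_j\|u_{\theta_j}\|_Q^{2/(k+1)}.
\]
Next, $\|u_\theta\|_Q^2\le C_K\sup_Q\cE^1f_\theta\le C_K\inf_Q\cE^1f_\theta$. The first inequality is \eqref{LC} in the variable $y$. The second is Lemma~\ref{prop}, applied over time steps of length at most one. Also, as $k+1=2m$,
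\[
\sum_Q\|H\|_{L^m(Q)}^{k+1}\le K^{2k}\int_{\mathcal B}H^m\le C_KR^k .
\]
By H\"older's inequality and Proposition~\ref{broad}, the broad cubes contribute to \eqref{start} at most
\[
C_KR^\kappa\sum_{\theta_0,\dots,\theta_k\text{ transverse}}\Big(\int_{\mathcal B}\prod_j(\cE^1f_{\theta_j})^{1/k}\Big)^{k/(k+1)}\le C_KR^{\kappa+\eps}\|f\|_2^2 .
\]

\emph{Narrow cubes.} There are $O(K^k)$ cubes $\theta$, so those that are not significant contribute at most $C\max_\theta\|u_\theta\|_Q$ to $\|u\|_Q$. A single cube is a narrow family. By Proposition~\ref{narrow}, the narrow cubes therefore contribute to \eqref{start} at most
\[
CK^\eps\sup_h\sum_\tau\sum_Q\|H\|_{L^m(Q)}\|T_hu_\tau\|_Q^2 .
\]
Since $T_h$ is unitary and $\sum\|f_\tau\|_2^2=\|f\|_2^2$, \eqref{rec} will follow if we prove, for every $f$ and $\tau$,
\begin{equation}\label{cap}
\sum_Q\|H\|_{L^m(Q)}\|u_\tau\|_Q^2\le CK^{2\kappa}(A(R')+C_K)\|f_\tau\|_2^2 .
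\end{equation}

By duality on each $Q$, the left side of \eqref{cap} is at most $C\int_{\mathcal D}|u_\tau|^2H_\tau(\varphi,t)$, where $H_\tau\ge0$ is supported in $\mathcal B$ and $\|H_\tau\|_{L^m(Q)}=\|H\|_{L^m(Q)}$ for each $Q$ of the tiling. In particular the integral of $H_\tau^m$ over any cube of side $\ell\ge K^2$ is at most $(3\ell)^k$.

Let $\xi_\tau$ be the centre of $\tau$ and $v_\tau=2\xi_\tau$, so that $|v_\tau|\le3$. Cover $\mathcal D$ by the images of $B_{R'}$ under the maps
\[
(x',t')\mapsto(x,t)=(x_0+K^2t'v_\tau+Kx',\ K^2t'),
\]
where $x_0$ runs over an $R/K$-separated subset of $B(0,CR)$. For each $x_0$ put $b(t)=\varphi(x_0+tv_\tau,t)$ and
\begin{gather*}
f'(x')=e^{-iK\xi_\tau\cdot x'}f_\tau(x_0+Kx'),\qquad\varphi'(x',t')=K^{-1}\big(\varphi(x,t)-b(t)\big),\\
H'(w',t')=H_\tau(b(t)+Kw',t).
\end{gather*}
Then $|u_\tau(x,t)|=|S_{t'}f'(x')|$, the spectrum of $f'$ lies in $B(0,1/2)$, and $H_\tau(\varphi,t)=H'(\varphi',t')$. The map $\varphi'$ is $R'$-admissible, because $\varphi'(0,t')=0$, $D_{x'}\varphi'=D_x\varphi$ and
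\[
\partial_{t'}+v\cdot\nabla_{x'}=K^2\big(\partial_t+(v_\tau+v/K)\cdot\nabla_x\big),\qquad|v_\tau+v/K|\le4\ \text{ for }|v|\le4.
\]

The curve $b$ is $C$-Lipschitz on $[-R,R]$. So a cube of side $\ell\ge K^2$ in the variables $(w',t')$ corresponds, within $|t|\le R$, to a set covered by $CK$ cubes of side $K\ell$. The integral of $(H')^m$ over the cube is thus at most
\[
CK^{-k-2}\cdot K(K\ell)^k=CK^{-1}\ell^k .
\]
Hence $cK^{1/m}H'$ is admissible. By Lemma~\ref{loc}, the integral of $|u_\tau|^2H_\tau(\varphi,t)$ over the image of $B_{R'}$ is at most
\[
CK^{2-1/m}(A(R')+C_K)\int|f_\tau(x)|^2\,\omega\big(K(x-x_0)/R\big)\de x .
\]
Sum over $x_0$ and note that $2-1/m=2\kappa$. This proves \eqref{cap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{codim}]
Choose $\eps$ with $\kappa+\eps<2\alpha$, and then $K$ as in Proposition~\ref{ind}. By the coarea formula it suffices to prove
\begin{equation}\label{lin}
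\int_E|S_{t(\varphi(x))}f(x)|^2\de x\le C_{K,\varphi,E,\alpha}\|f\|_{H^\alpha}^2
\end{equation}
uniformly over measurable functions $t\colon\R^k\to\R$. By compactness we may work in a small ball about one point. After a rigid motion of $\R^n$ and an affine change in $\R^k$, the point is $0$, $\varphi(0)=0$ and $D(\varphi-y)(0)=0$. Then $\varrho^{-1}\varphi(\varrho x)-y$ is $O(\varrho)$ in $C^2(B(0,2))$. After a dilation and a cutoff, we may therefore assume that $E$ is the unit ball, that $\varphi$ is defined on $\R^n$, and that $\varphi_R(x,t)=R\varphi(x/R)$ is $R$-admissible for every $R$.

Frequencies $|\xi|\le1/2$ are handled by $|S_tf|\le C\|f\|_2$. Split the rest into the annuli $R/(2K^2)<|\xi|\le R/2$, $R=K^{2l}$, $l\ge1$. By scaling and the triangle inequality, \eqref{lin} follows from
\begin{equation}\label{last}
\int_{|x|\le R}|u(x,t(\varphi_R(x)))|^2\de x\le C_KR^{\kappa+\eps}\|f\|_2^2
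\end{equation}
for all measurable $t(\cdot)$ and all $f$ with spectrum in $1/(2K^2)\le|\xi|\le1/2$.

By \eqref{LC} in the time variable, the left side of \eqref{last} is at most
\[
C\int_\R\int_{|x|\le R}|u(x,s)|^2H(\varphi_R(x),s)\de x\de s,\qquad H(w,s)=\omega(s-t(w)).
\]
This weight and its translates are admissible. We localize in time, in the spirit of \cite{L}. Apply Lemma~\ref{loc} and Proposition~\ref{ind} on each interval $|s-jR|\le R$, and then Lemma~\ref{prop} with $\rho=R$. The last integral is at most
\[
C_KR^{\kappa+\eps}\sum_{j\in\Z}\int|u(x,jR)|^2\omega(x/R)\de x\le C_KR^{\kappa+\eps-1}\iint|u(x,s)|^2\omega(x/R)\de x\de s.
\]
Split $\widehat f$ into $2n$ pieces, on each of which some $\xi_i$ has a fixed sign and $|\xi_i|\ge c_K$. For such a piece and fixed $x_i$, Plancherel's theorem shows that the integral of $|u|^2$ in the remaining variables of space and time equals $\int|\widehat f|^2/(2|\xi_i|)\de\xi$. Since $\omega(x/R)\le\omega(x_i/R)$, the double integral is at most $C_KR\|f\|_2^2$. This proves \eqref{last}.
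\end{proof}

\end{document}
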